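\documentclass[pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pc}{P_\mathrm{cr}}
\newcommand{\Pm}{P_\mathrm{MF}}

\begin{document}

\title{Critical pressure and inversion line of chiral gas mixtures beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated molecule that tunnels between two mirror-image configurations has no chiral stationary state. In a gas, dipolar interactions may break the symmetry above a critical pressure. This pressure has been calculated, for pure gases and for mixtures, in the mean-field approximation. We study the underlying many-body Hamiltonian, with Keesom couplings $C/r^6$ between molecules frozen at the positions of an ideal gas. We prove upper and lower bounds on its critical pressure which match up to a constant factor when the coupling at contact is much larger than the tunneling splitting $\Delta$. The critical pressure is then proportional to $\sqrt{\Delta}$ divided by a logarithm, whereas mean field makes it proportional to $\Delta$. For the parameters of deuterated disulfane it is more than 800 times the mean-field value. The mixing rule for inverse critical pressures survives, with different weights, within a factor independent of the number of species. We also prove that in this regime the transition occurs with the inversion line still at its unperturbed frequency.
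\end{abstract}

\maketitle

\section{Introduction}

Chiral molecules are observed in states of definite handedness, although their Hamiltonian commutes with parity and tunneling should mix the two forms. This is Hund's paradox \cite{Hund}. One proposed resolution is that handedness is collective: the interactions among many molecules break parity spontaneously \cite{JC}.

Jona-Lasinio, Presilla and Toninelli \cite{JPT} made the proposal quantitative. They represented each molecule by a two-level system and coupled the molecules through the orientation-averaged dipolar (Keesom) energy. In the mean-field approximation the ground state localizes at a pressure $\Pm$, where the inversion frequency vanishes. Presilla and Jona-Lasinio \cite{PJ,PJ2} extended the calculation to mixtures of chiral species with fractions $x_a$, obtaining
\begin{align}
\frac{1}{\Pm}=\sum_a\frac{x_a}{\Pm^{(a)}},
\label{mfmix}
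\end{align}
where $\Pm^{(a)}$ is proportional to the splitting of species $a$.

It was noted in \cite{JPT} that the approximation calls for weak interactions. However, the coupling at contact exceeds the splitting by a factor of about 36 in $\mathrm{NH_3}$ and $5\times10^9$ in $\mathrm{D_2S_2}$. To our knowledge, the critical pressure of the many-body model has not been determined in this regime.

The model is a disordered transverse-field Ising ferromagnet with long-range couplings. Classical proofs of a symmetric phase in the presence of disorder concern short-range lattice models \cite{CKP}. The recent general bounds of \cite{MW} require, in the ground state, a transverse field larger than the norm of the coupling matrix. In an ideal gas this norm is infinite at every density. The closest work is the strong-disorder renormalization of Juh\'asz, Kov\'acs and Igl\'oi \cite{JKI,KJI}. For lattices with random fields and power-law bonds, they argued that order sets in when the splittings of rare clusters scale with distance like the bonds between them. The same mechanism operates here, and we control it without approximations.

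We obtain three results.

(i) Consider a pure gas with splitting $\Delta$, coupling $C/r^6$ and collision diameter $d$. Set $\Lambda=C/(\Delta d^6)$ and
\begin{align}
P_*=\frac{3k_BT}{4\pi}\,\frac{\sqrt{\Delta/C}}{\ln 4\Lambda}
=\frac{2\sqrt{\Lambda}}{\ln4\Lambda}\,\Pm .
\label{pstar}
\end{align}
The critical pressure of the many-body model satisfies
\begin{align}
e^{-2}P_*\le \Pc\le\big(2\sqrt2+o(1)\big)P_* .
\label{pure}
\end{align}
The lower bound holds whenever $\ln4\Lambda\ge2$, and $o(1)$ refers to $\Lambda\to\infty$. Mean field therefore fails by an unbounded factor.

(ii) For a mixture, $P_*$ is replaced by
\begin{align}
\frac1{P_*}=\sum_a\frac{x_a}{P_*^{(a)}} .
\label{starmix}
\end{align}
The precise bounds are Eqs.~(\ref{low}) and (\ref{up}). Up to the logarithm, a species with dipole moment $\mu_a$ now has weight $\mu_a^2/\sqrt{\Delta_a}$, instead of $\mu_a^4/\Delta_a$.

(iii) As $\Lambda\to\infty$, all but a vanishing fraction of the absorption stays near the rarefied-gas lines, both at $\Pm$ and across the actual transition [see Eq.~(\ref{abs2})].

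Section \ref{model} defines the model. Section \ref{tree} derives our main tool, an inequality valid for every transverse-field Ising ferromagnet. Section \ref{mix} proves the three results, and Sec.~\ref{final} discusses their scope. Three appendixes contain auxiliary proofs.

\section{The many-body model of a chiral gas}
\label{model}

The molecules are located at the points of a Poisson process in $\mathbb{R}^3$ with density $\rho=P/k_BT$. Each belongs independently to species $a$ with probability $x_a$. There are finitely many species, with splittings $\Delta_a>0$, dipole moments $\mu_a>0$ and a common collision diameter $d$. A molecule index on a species parameter denotes its value for that molecule, and $\EE$ is the average over positions and species.

Two molecules at distance $r_{ij}\ge d$ have the Keesom coupling
\begin{align}
g_{ij}=\frac{\sqrt{C_iC_j}}{r_{ij}^6},\qquad
C_a=\frac{\mu_a^4}{3(4\pi\varepsilon_0)^2k_BT},
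\label{g}
\end{align}
and $g_{ij}=0$ for $r_{ij}<d$. With these conventions, the average of $\sum_jg_{ij}$ is exactly the mean-field coupling of \cite{PJ}. We define
\begin{align*}
R_a=(C_a/\Delta_a)^{1/6},\qquad \Lambda_a=(R_a/d)^6 .
\end{align*}
Thus $R_a$ is the distance at which coupling and splitting are equal, and $\Pm^{(a)}=3k_BT/(8\pi d^3\Lambda_a)$.

For the set $V$ of molecules in a bounded region, the Hamiltonian is
\begin{align}
H=-\sum_{i}\delta_i\sigma_i^x-\sum_{i<j}g_{ij}\sigma_i^z\sigma_j^z-\sum_ih_i\sigma_i^z,
\label{H}
\end{align}
with $\delta_i=\Delta_i/2$. For $h_i=0$ this is Eq.~(1) of \cite{PJ}. As in that work, the inversion degrees of freedom are in their ground state, and the temperature enters only through $C_a$ and $\rho$. Ground-state expectations are written $\langle\cdot\rangle$.

To detect symmetry breaking, we freeze the molecules outside $V$ in the state $\sigma^z=1$. This gives $h_i=\sum_{j\notin V}g_{ij}$, which is almost surely finite. Then $\langle\sigma_i^z\rangle$ is nonnegative and decreases as the region grows (Appendix \ref{corr}). Let $m_i$ be its limit. The gas is delocalized if every $m_i$ vanishes. We define $\Pc$ as the infimum of the pressures at which some $m_i$ is positive with nonzero probability. Adding molecules can only increase $m_i$, so this property persists at all higher pressures.

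Table \ref{tab} compares the lower bound in Eq.~(\ref{pure}) with mean field.

\begin{table}[b]
\caption{\label{tab}Pressures in atm at $T=300$ K, for the molecular parameters in Table I of \cite{PJ}. The last column is a proven lower bound on $\Pc$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&$\Lambda$&$\Pm$&$P_*$&$e^{-2}P_*$\\
$\mathrm{NH_3}$&36&1.69&4.1&0.55\\
$\mathrm{ND_3}$&550&0.11&0.67&0.09\\
$\mathrm{D_2S_2}$&$5.3\times10^9$&$4.3\times10^{-9}$&$2.6\times10^{-5}$&$3.5\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\end{table}

The form of $P_*$ has a simple explanation, which is not used in the proofs. A pair at distance $r\ll R$ behaves as one molecule with splitting $\Delta^2r^6/2C$. Pairs of this size have density of order $\rho^2r^3$, so neighboring ones are coupled with strength of order $C\rho^4r^6$. The ratio of coupling to splitting does not depend on $r$. All scales between $d$ and $R$ therefore count equally, and the natural parameter is $\rho R^3\ln(R/d)$.

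\section{The tree inequality}
\label{tree}

In this section $V$ is any finite set, and $\delta_i>0$, $g_{ij}\ge0$, $h_i\ge0$ are arbitrary. Fix $0\in V$. Let $\cT$ be a tree whose vertices are distinct elements of $V$, including $0$. Denote by $k^-$ the neighbor of $k$ on the path to $0$, and set
\begin{align*}
w(\cT)=\prod_{k\in\cT\setminus\{0\}}\frac{2g_{k^-k}}{\delta_k}.
\end{align*}
The tree consisting of $0$ alone has weight 1. We prove that
\begin{align}
\langle\sigma_0^z\rangle\le\frac1{\delta_0}\sum_{\cT}w(\cT)\sum_{i\in\cT}h_i .
\label{treebound}
\end{align}

No weak-coupling assumption is needed. Each molecule occurs at most once in each term, which will allow us to average over positions. Sums over paths arise in perturbation theory for this model \cite{MG}. Related product bounds are known for the survival time of the contact process on a tree \cite{BNNS}. We have not found Eq.~(\ref{treebound}) in the literature.

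Let $\psi(\sigma)>0$ be the normalized ground state in the $\sigma^z$ basis. Write $U(\sigma)$ for the diagonal part of $H$, and $\sigma^i$ for $\sigma$ with spin $i$ reversed. Then
\begin{align}
[U(\sigma)-E_0]\,\psi(\sigma)=\sum_i\delta_i\,\psi(\sigma^i).
\label{eig}
\end{align}
For $B\subset V$, let $(\pm_B,\xi)$ be the configuration equal to $\pm1$ on $B$ and to $\xi$ on $V\setminus B$. For $j\notin B$, define
\begin{align*}
A(B)&=\sum_\xi\psi(+_B,\xi)\,\psi(-_B,\xi),\\
X(B,j)&=\sum_\xi\xi_j\,\psi(+_B,\xi)\,\psi(-_B,\xi).
\end{align*}
We have $X(\emptyset,j)=\langle\sigma_j^z\rangle$, and normalization gives $A(B)\le1/2$ for $B\ne\emptyset$. Appendix \ref{corr} shows that
\begin{align}
X(B,j)\ge0 .
\label{pos}
\end{align}

Take $B\neq\emptyset$. Multiply Eq.~(\ref{eig}) at $(-_B,\xi)$ by $\psi(+_B,\xi)$, subtract the same expression with $+$ and $-$ exchanged, and sum over $\xi$. On the left there appears
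\begin{align*}
U(-_B,\xi)-U(+_B,\xi)=2h(B)+2\sum_{j\notin B}g(B,j)\xi_j,
\end{align*}
where $h(B)=\sum_{i\in B}h_i$ and $g(B,j)=\sum_{i\in B}g_{ij}$.

On the right, the terms with $i\notin B$ cancel under $\xi\to\xi^i$. For $i\in B$, put $B'=B\setminus\{i\}$. The corresponding term is $\delta_i$ times
\begin{align*}
\sum_\xi\sum_{\tau=\pm1}\tau\,\psi(+_{B'},\tau,\xi)\,\psi(-_{B'},\tau,\xi)=X(B',i),
\end{align*}
where $\tau$ is the value of spin $i$. We obtain the exact balance equation
\begin{align}
\sum_{i\in B}\delta_iX(B\setminus\{i\},i)={}&2\sum_{j\notin B}g(B,j)X(B,j)\nonumber\\&+2h(B)A(B).
\label{flux}
\end{align}

Let $\phi(B)$ be the sum of $w(\cT)/\delta_0$ over the trees with vertex set $B$, and put $\phi(B)=0$ if $0\notin B$. Attaching $j$ as a leaf to these trees produces distinct trees on $B\cup\{j\}$. Hence
\begin{align*}
\beta(B,j)\equiv\delta_j\phi(B\cup\{j\})-2g(B,j)\phi(B)\ge0,
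\end{align*}
and $\beta(\emptyset,0)=1$. Multiplying Eq.~(\ref{flux}) by $\phi(B)$ and summing over $B$ gives
\begin{align*}
\sum_B\sum_{j\notin B}\beta(B,j)X(B,j)=2\sum_B\phi(B)h(B)A(B).
\end{align*}
By Eq.~(\ref{pos}), every term on the left is nonnegative. Keeping only $B=\emptyset$, $j=0$, and using $A(B)\le1/2$, proves Eq.~(\ref{treebound}).

\section{Mixtures of chiral gases}
\label{mix}

We characterize a mixture by
\begin{gather*}
v=\frac{4\pi}{3}\sum_ax_aR_a^3,\qquad L_\pm=\ln4\Lambda_\pm,\\
\Lambda_+=\frac{C_{\max}}{\Delta_{\min}d^6},\qquad
\Lambda_-=\frac{C_{\min}}{\Delta_{\max}d^6}.
\end{gather*}
In Sec.~\ref{deloc} we prove that, if $L_+\ge2$,
\begin{align}
\Pc\ge\frac{\mu_{\min}}{\mu_{\max}}\,\frac{k_BT}{e^2\,vL_+}.
\label{low}
\end{align}
In Sec.~\ref{loc} we prove that for every $\epsilon\in(0,1]$ there is a number $L_0$, depending only on $\epsilon$, such that
\begin{align}
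\Pc\le(2\sqrt2+\epsilon)\,\frac{k_BT}{vL_-}
\label{up}
\end{align}
whenever $L_-\ge L_0$ and $L_+\le L_-^2$. For one species, these bounds give Eq.~(\ref{pure}).

For a mixture, the quantity $k_BT/P_*$ defined by Eq.~(\ref{starmix}) lies between $vL_-$ and $vL_+$. Suppose that $L_-\to\infty$ and $L_+/L_-\to1$, as happens when the splittings tend to zero with fixed ratios. Then
\begin{align*}
\frac{\mu_{\min}}{e^2\mu_{\max}}-o(1)\le\frac{\Pc}{P_*}\le2\sqrt2+o(1).
\end{align*}
Apply the same bounds to each pure component and note that $2\sqrt2e^2<21$. Sufficiently far in this limit,
\begin{align}
\frac{\mu_{\min}}{21\,\mu_{\max}}\le\Pc\sum_a\frac{x_a}{\Pc^{(a)}}\le21,
\label{rule}
\end{align}
uniformly in the composition and in the number of species. This is a many-body counterpart of Eq.~(\ref{mfmix}). The absorption spectrum is treated in Sec.~\ref{absorption}.

\subsection{Delocalized phase}
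\label{deloc}

Fix a molecule $0$, and let $W=\sum_\cT w(\cT)$ be the sum over all finite trees of the infinite gas that contain it. Insert $h_i=\sum_{j\notin V}g_{ij}$ in Eq.~(\ref{treebound}). Each resulting term corresponds to a different tree, having exactly one vertex $j$ outside $V$. Therefore
\begin{align*}
\langle\sigma_0^z\rangle\le\frac{\Delta_{\max}}{2\Delta_{\min}}\sum_{\cT\not\subset V}w(\cT).
\end{align*}
If $W<\infty$, the right side is the tail of a convergent series, and $m_0=0$.

To prove that $W$ is finite we use a fractional moment, as in the theory of Anderson localization \cite{AM}. For $1/2<s\le1$ we have $W^s\le\sum_\cT w(\cT)^s$.

For a Poisson process, the average of a sum over distinct molecules is an integral with a factor $\rho x_b$ for each molecule of species $b$ (the Mecke formula \cite{LP}). We integrate the vertices of a tree from the leaves inward, bounding $C_{k^-}$ by $C_{\max}$. Each vertex other than $0$ contributes at most
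\begin{align*}
z&=\rho\sum_bx_b\int_d^\infty\left(\frac{4\sqrt{C_{\max}C_b}}{\Delta_br^6}\right)^{s}4\pi r^2\,dr\\
&=\frac{4\pi\rho d^3}{6s-3}\sum_bx_b(4\Lambda_b')^s,
\end{align*}
where $\Lambda_b'=(\mu_{\max}/\mu_b)^2\Lambda_b\le\Lambda_+$. There are $(n+1)^{n-1}$ labeled trees on $n+1$ vertices, so
\begin{align}
\EE\,W^s\le\sum_{n\ge0}\frac{(n+1)^{n-1}}{n!}z^n .
\label{cayley}
\end{align}
By Stirling's formula, this series converges for $z\le1/e$.

Choose $s=1/2+1/L_+$, which is allowed because $L_+\ge2$. Then $(4\Lambda_b')^s\le2e\sqrt{\Lambda_b'}$. Since $d^3\sqrt{\Lambda_b}=R_b^3$, we get
\begin{align*}
z\le e\,\rho vL_+\,\mu_{\max}/\mu_{\min}.
\end{align*}
At pressures not exceeding the right side of Eq.~(\ref{low}), we thus have $z\le1/e$. Almost surely $W$ is finite for every molecule, and all $m_i$ vanish. This proves Eq.~(\ref{low}).

\subsection{Localized phase}
\label{loc}

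Consider any infinite sequence of distinct molecules, labeled $0,1,2,\dots$, with nonzero consecutive couplings. Appendix \ref{chain} shows that
\begin{align}
m_0\ge\Big(\sum_{k\ge0}c_k^2\Big)^{-1/2},\qquad
c_k=\prod_{j<k}\frac{\delta_j}{g_{j,j+1}} .
\label{surf}
\end{align}
If $r_j$ is the distance from molecule $j$ to molecule $j+1$, Eq.~(\ref{g}) gives
\begin{align}
c_k=\sqrt{\frac{C_0}{C_k}}\;\prod_{j<k}\frac{r_j^6}{2R_j^6}.
\label{ck}
\end{align}
We shall construct a sequence for which $c_k$ decays exponentially. It consists of rare clusters joined by long links.

By monotonicity, it suffices to take $\rho=(2\sqrt2+\epsilon)/(vL_-)$. Set
\begin{align*}
R_-=d\Lambda_-^{1/6},\quad \ell=\ln\frac{R_-}{d},\quad n=\big\lfloor\sqrt{\ell/3}\big\rfloor .
\end{align*}
Then $R_-\le R_a$ for all $a$, and $\ell=(L_--\ln4)/6$. Below, ``large'' means larger than a constant depending only on $\epsilon$.

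\emph{Clusters.} Call an ordered list of $n$ molecules \emph{admissible} if its consecutive distances $r_1,\dots,r_{n-1}$ lie in $[d,R_-]$ and any two of them differ by a factor of at least 3. Their sum is then less than $3R_-/2$. Define the length $D$ of the list by
\begin{align}
D^6=\prod_{k=1}^n2R_k^6\Big/\prod_{k=1}^{n-1}r_k^6 .
\label{D}
\end{align}
By Eq.~(\ref{ck}), $D$ is the length of the outgoing link that exactly offsets the small factors inside the cluster.

A given set of $n$ molecules has at most $2^{n-1}$ admissible orderings. To see this, cut an admissible list at its longest link, of length $r$. The other links add up to less than $r/2$. Distances within each part are thus less than $r/2$, and distances between the parts exceed $r/2$. Now take another admissible ordering, whose longest link we may assume to be $r'\le r$. Each of its two parts has diameter less than $r/2$, so it lies within one part of the first ordering. The two partitions therefore coincide. Either part may come first, and the claim follows by induction on $n$.

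\emph{Abundance of clusters.} Divide space into cubic cells of side $b=5R_-$. Call a cell \emph{good} if it contains exactly $n$ molecules and they have an admissible ordering that starts in the concentric cube of side $R_-$. Any admissible list starting there stays at least $R_-/2$ from the boundary of the cell. Assign to a good cell the largest $D$ among these orderings, and to any other cell $D=0$.

We estimate $\EE D^3$ by integrating over ordered lists and dividing by $2^{n-1}$. The position of the first molecule gives $R_-^3$. The density and species of each molecule give $\rho\sqrt2\sum_ax_aR_a^3$. Each link gives $4\pi r_k^2\,dr_k/r_k^3=4\pi\,d\ln r_k$, integrated over an interval of length $\ell$.

The separation condition removes at most a fraction $(n^2/2)(2\ln3/\ell)<1/2$ of the integration domain. Including the Poisson factor $e^{-\rho b^3}$, we find
\begin{align}
\EE D^3\ge e^{-\rho b^3}\,\frac{R_-^3}{4\pi\ell}\,\gamma^n,\qquad
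\gamma=\frac{3\rho v\ell}{\sqrt2}.
\label{ED}
\end{align}
For $L_-$ large we have $\gamma\ge1+\epsilon/3$. Also $\rho b^3\le(375/4\pi)\rho v\le1$.

In a good cell, Eq.~(\ref{D}) gives $0\le\ln(D/R_-)\le nL_+/6$. This range is covered by at most $nL_+$ unit intervals, and one of them carries at least a fraction $1/(nL_+)$ of $\EE D^3$. Let $D_0$ be the value of $D$ at its lower end. The probability $p$ that a cell has $D\ge D_0$ obeys
\begin{align*}
p\ge\frac{\EE D^3}{e^3nL_+D_0^3}\ge\Big(\frac{b}{D_0}\Big)^3\frac{\gamma^n}{500\pi e^4\,\ell nL_+}.
\end{align*}
The numerator $\gamma^n$ grows exponentially in $\sqrt{L_-}$. The denominator grows polynomially, because $L_+\le L_-^2$. For $L_-$ large, it follows that
\begin{align}
p\ge(24\,b/D_0)^3 .
\label{p}
\end{align}

\emph{Joining the clusters.} Group the cells into cubic blocks of side $tb$, with $t=\lceil p^{-1/3}\rceil\le2p^{-1/3}$. Equation (\ref{p}) gives $tb\le D_0/12$. Independently of the others, each block contains a cell with $D\ge D_0$ with probability at least $1-1/e>1/2$.

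Follow a semi-infinite row of blocks, choose one such cell in each block that has one, and concatenate the corresponding lists. The differences $n_1,n_2,\dots$ between the indices of successive chosen blocks are independent geometric variables with mean less than 2. The link leaving the $J$th list has length at least $R_-\ge d$ and at most
\begin{align*}
tb\sqrt{(n_J+1)^2+2}\le3n_Jtb\le n_JD_0/4 .
\end{align*}

By Eq.~(\ref{D}), a complete list together with its outgoing link contributes at most $(n_J/4)^6$ to the product in Eq.~(\ref{ck}). Each factor from a link inside a list is less than 1. Hence
\begin{align*}
c_k\le\Big(\frac{\mu_{\max}}{\mu_{\min}}\Big)^2\prod_{J\le k/n}\Big(\frac{n_J}{4}\Big)^6 .
\end{align*}
Jensen's inequality gives $\EE\ln(n_J/4)\le-\ln2$. By the law of large numbers, $c_k$ decays exponentially almost surely. Equation (\ref{surf}) then gives $m_0>0$, which proves Eq.~(\ref{up}).

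Any other molecule can be placed in front of a sufficiently distant tail of this sequence. Thus $m_i>0$ for every molecule.

\subsection{Inversion line: Absorption coefficient}
\label{absorption}

Take $h_i=0$. Let $|\nu\rangle$ be the eigenstates of $H$, with excitation energies $\omega_\nu$. For a Hermitian operator $Y$ and a set $I$ of energies, define
\begin{align*}
\alpha_Y(I)=\sum_{\nu:\,\omega_\nu\in I}\omega_\nu\,|\langle\nu|Y|\psi\rangle|^2 .
\end{align*}
When $Y$ is the dipole operator, this is proportional to the absorption coefficient integrated over $I$. The total weight obeys the sum rule
\begin{align}
\alpha_Y(\mathbb{R})=\tfrac12\langle[Y,[H,Y]]\rangle .
\label{sumrule}
\end{align}

Let $M_a$ be the sum of $\sigma_i^z$ over the molecules of species $a$, and let $N_a$ be their mean number. Assume that
\begin{align*}
\eta\equiv\frac{4\pi}{3}\rho\sqrt{C_{\max}/\Delta_{\min}}\le1 .
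\end{align*}
For $0<\epsilon\le1$, let $I_a$ be the set of energies with $|\omega-\Delta_a|>\epsilon\Delta_a$. We prove that, in any volume,
\begin{gather}
(1-4\eta)N_a\Delta_a\le\EE\,\alpha_{M_a}(\mathbb{R})\le N_a\Delta_a,
\label{abs1}\\
\EE\,\alpha_{M_a}(I_a)\le172\,\eta\,N_a\Delta_{\max}/\epsilon^2 .
\label{abs2}
\end{gather}
By the Cauchy--Schwarz inequality, the absorption of the total dipole $\sum_a\mu_aM_a$ away from all the lines is then also of order $\eta$.

For fixed ratios between the parameters of the species, $\eta$ is of order $\Lambda_-^{-1/2}$ at $P=\Pm$. It is of order $1/L_-$ at any fixed multiple of $P_*$. In both cases $\eta\to0$ at strong coupling, which establishes result (iii).

For example, $\mathrm{D_2S_2}$ at $P=\Pm$ has $\eta=1/(2\sqrt\Lambda)\simeq6.9\times10^{-6}$. At least 88\% of the absorption then lies within 10\% of $\Delta$. Mean field places the line at zero frequency at this pressure.

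For the proof, put $\Delta=\Delta_a$ and
\begin{align*}
K_i=\sum_jg_{ij},\qquad t_i=\sum_{j:\,g_{ij}\le\Delta}g_{ij}.
\end{align*}
The probability that a given molecule has some coupling larger than $\Delta$ is at most $\eta$. Integrating the weaker couplings gives $\EE t_i\le\eta\Delta$. By Markov's inequality, $K_i>\Delta$ has probability at most $2\eta$.

If $Y$ is a sum of $\sigma_i^z$ over some molecules of species $a$, Eq.~(\ref{sumrule}) gives $\alpha_Y(\mathbb{R})=\Delta\sum_i\langle\sigma_i^x\rangle$. Resetting molecule $i$ to the state $\sigma^x=1$ cannot lower the energy. Therefore $1-\langle\sigma_i^x\rangle\le\min(2,2K_i/\Delta)$. The average of this bound is at most $4\eta$, which proves Eq.~(\ref{abs1}).

Let $S$ be the set of molecules of species $a$ with $K_i\le\Delta$, and let $Y=\sum_{i\in S}\sigma_i^z$. The remaining molecules give $\EE\,\alpha_{M_a-Y}(\mathbb{R})\le2\eta N_a\Delta$. Direct calculation shows that
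\begin{gather*}
[H,[H,Y]]=\Delta^2Y-2\Delta Z,\\
Z=\sum_{i\in S}\sum_jg_{ij}\sigma_i^x\sigma_j^z .
\end{gather*}
Taking matrix elements, we obtain
\begin{align*}
(\omega_\nu^2-\Delta^2)\langle\nu|Y|\psi\rangle=-2\Delta\langle\nu|Z|\psi\rangle .
\end{align*}
On $I_a$ we have $|\omega^2-\Delta^2|\ge\epsilon\Delta^2$, so $\alpha_Y(I_a)\le4\alpha_Z(\mathbb{R})/(\epsilon\Delta)^2$. Appendix \ref{comm} shows that
\begin{align}
\EE\,\alpha_Z(\mathbb{R})\le21\,\eta N_a\Delta^2\Delta_{\max}.
\label{Z}
\end{align}
Equation (\ref{abs2}) follows from $\alpha_{M_a}\le2\alpha_Y+2\alpha_{M_a-Y}$.

\section{Final remarks}
\label{final}

The many-body Hamiltonian does break parity spontaneously, as proposed in \cite{JPT,PJ}. At strong coupling, however, mean field gives the wrong pressure. The average coupling is dominated by rare pairs at contact, and mean field assigns it to every molecule. The actual transition is driven by rare clusters, while most molecules continue to tunnel almost freely.

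Our bounds fix the order of magnitude of $\Pc$, including the logarithm, but not its prefactor. The existence of the limit of $\Pc/P_*$ remains open. So does the question whether the ratio in Eq.~(\ref{rule}) tends to 1. The merging of clusters across scales resembles the recursion of Derrida and Retaux \cite{DR}, which may help with both questions. For $\mathrm{NH_3}$ and $\mathrm{ND_3}$, $\Lambda$ is too small for our lower bound to exclude the mean-field values.

The results concern the ground state of Eq.~(\ref{H}) with frozen positions. We have not derived this Hamiltonian from the full molecular dynamics, and we have not treated nonpolar buffer gases. Molecular motion supplies another mechanism for the collapse of the inversion line and for the stability of chiral states, namely collisions \cite{BR,TH,BB}. Equation (\ref{abs2}) shows that, for molecules with very small splittings, a collapse at $\Pm$ would require physics absent from the static model.

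\appendix

\section{Correlation inequalities}
\label{corr}

We use two standard facts about finite classical Ising models with ferromagnetic pair couplings.

(a) If the fields are nonnegative, each mean spin is nonnegative and nondecreasing in every coupling and field \cite{GKS}.

(b) For fields of arbitrary signs, each mean spin is nondecreasing in every field \cite{FKG}.

By the Perron--Frobenius theorem, the ground state of Eq.~(\ref{H}) is unique and positive. By the Trotter formula, it is the normalized limit of
\begin{align*}
\psi_{\tau,q}=\big(e^{-\tau U/q}\,e^{\tau\sum_i\delta_i\sigma_i^x/q}\big)^q\,\mathbf{1}
\end{align*}
as $q\to\infty$ and then $\tau\to\infty$. Here $\mathbf{1}$ is the constant vector. For $u>0$, the matrix elements of $e^{u\sigma^x}$ are proportional to $e^{\kappa\sigma\sigma'}$ with $\kappa>0$. Thus $\psi_{\tau,q}(\sigma)$ is proportional to the partition function of a classical ferromagnetic slab whose top layer is fixed to $\sigma$.

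The weight $\psi_{\tau,q}(\sigma)^2$ describes two such slabs glued along their top layers. Fact (a) therefore passes to $\langle\sigma_i^z\rangle$. Freezing a molecule is the limit $h_i\to\infty$, and removing one sets its couplings to zero. This gives the monotonicity properties used in Sec.~\ref{model}.

The weight $\psi_{\tau,q}(+_B,\xi)\,\psi_{\tau,q}(-_B,\xi)$ describes two slabs glued along $V\setminus B$. The top spins in $B$ are fixed to $+1$ in one slab and to $-1$ in the other. They act as fields of both signs, independent of the $h_i$.

When all $h_i=0$, we have $\psi_{\tau,q}(-\sigma)=\psi_{\tau,q}(\sigma)$. The weight is then even in $\xi$, and the mean of $\xi_j$ is zero. By fact (b), this mean is nonnegative when all $h_i\ge0$. Taking the limits proves Eq.~(\ref{pos}).

\section{Localization at the end of a chain}
\label{chain}

Equation (\ref{surf}) rests on the known formula for the surface magnetization of an Ising chain \cite{Peschel,IR}. We recall a proof.

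Let $n$ be the first member of the sequence outside $V$. By Appendix \ref{corr}, $\langle\sigma_0^z\rangle$ can only decrease if we replace $H$ by
\begin{align*}
H'=-\sum_{k<n}\big(\delta_k\sigma_k^x+g_{k,k+1}\sigma_k^z\sigma_{k+1}^z\big),\qquad\sigma_n^z\equiv1 .
\end{align*}
The operators $\Gamma_k=\sigma_0^x\cdots\sigma_{k-1}^x\sigma_k^z$, $0\le k\le n$, anticommute and square to 1. They satisfy
\begin{align*}
[H',\Gamma_k]=-2\delta_k\sigma_k^x\Gamma_k+2g_{k-1,k}\sigma_{k-1}^x\Gamma_{k-1},
\end{align*}
with the first term absent for $k=n$ and the second for $k=0$.

Hence $\Psi=\sum_{k\le n}c_k\Gamma_k$ commutes with $H'$, and $\Psi^2=Q\equiv\sum_{k\le n}c_k^2$. The ground state is unique, so it is an eigenvector of $\Psi$ with eigenvalue $\pm\sqrt Q$. Since $\Gamma_0\Psi+\Psi\Gamma_0=2$ and $\langle\sigma_0^z\rangle\ge0$, we get $\langle\sigma_0^z\rangle=Q^{-1/2}$. Letting $V$ grow proves Eq.~(\ref{surf}).

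\section{Estimate of the double commutator}
\label{comm}

The coefficients of the terms of $Z$ that act on molecule $j$ add up to at most $u_j=\Delta+t_j$. For $i\in S$ we have $K_i\le\Delta$, and so $u_i\le2\Delta$.

A term $g_{ij}\sigma_i^x\sigma_j^z$ of $Z$ fails to commute only with the terms $\delta_j\sigma_j^x$ and $g_{ik}\sigma_i^z\sigma_k^z$ of $H$. The resulting operators are supported in $\{i,j\}$ and $\{i,j,k\}$, respectively. Commuting once more with $Z$ gives
\begin{align*}
\|[Z,[H,Z]]\|\le4\sum_{i\in S}\sum_jg_{ij}\Big[&\delta_j(u_i+u_j)\\
&+\sum_kg_{ik}(u_i+u_j+u_k)\Big].
\end{align*}
Using $K_i\le\Delta$ and the symmetry between $j$ and $k$, the right side is at most
\begin{align*}
4\sum_{i\in S}\sum_jg_{ij}\big[2\Delta(\delta_{\max}+\Delta)+(\delta_{\max}+2\Delta)u_j\big].
\end{align*}

Enlarge this sum to all pairs with $i$ of species $a$ and $g_{ij}\le\Delta$. Given the positions of $i$ and $j$, the mean of $u_j$ is at most $\Delta+g_{ij}+\eta\Delta\le3\Delta$. The mean sum of $g_{ij}$ over these pairs is at most $\eta N_a\Delta$. The Mecke formula therefore gives
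\begin{align*}
\EE\,\|[Z,[H,Z]]\|&\le4\eta N_a\Delta^2(5\delta_{\max}+8\Delta)\\
&\le42\,\eta N_a\Delta^2\Delta_{\max}.
\end{align*}
Together with Eq.~(\ref{sumrule}), this proves Eq.~(\ref{Z}).

\end{document}
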